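\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\let\pa\partial
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Global existence and phase mixing for kinetic models of heterogeneous traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We analyze the equation $\pa_t f+\nabla_x\cdot(v(\rho)\xi f)=0$, which models vehicles or pedestrians with a continuous range of preferred velocities $\xi$ who are slowed down by the local density $\rho$. Its global theory has so far been one of measure valued solutions. We construct global weak solutions, in any dimension, for small perturbations of homogeneous states that satisfy a stability condition of Penrose type. The perturbations have to be smooth in $\xi$, but only bounded and measurable in $x$. No shocks form: the density becomes regular at once, and its derivatives of order $j$ decay like $t^{-j}$. For a large class of velocity distributions the stability condition is exactly the free flow condition $(\rho v)'>0$. For one-way traffic we also prove uniqueness.
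\end{abstract}

\maketitle

\begin{small}
\textbf{Keywords:} Multi-class traffic; continuum of populations; global existence; Landau damping.

\textbf{AMS Subject Classification:} 35L65, 35Q49, 35A01, 35B40
\end{small}

\section{Introduction}

Continuum descriptions of traffic started with the work of Lighthill and Whitham and of Richards, Ref.~\cite{LW} and Ref.~\cite{Ri}, in which all drivers behave alike. Real populations are heterogeneous. The standard extension divides them into $n$ classes with different preferred speeds, all reacting to the total density, see Ref.~\cite{WW} and Ref.~\cite{BC}. Similar equations describe polydisperse suspensions, cf.\ Ref.~\cite{BGK}, and bacteria with density dependent speed, cf.\ Ref.~\cite{TC}. A finite number of classes gives a system of conservation laws. Shocks then develop from small smooth data, and the classical existence theory requires small total variation, see Ref.~\cite{Gl}, or two equations and small amplitude, see Ref.~\cite{GL}. Benzoni-Gavage, Colombo and Gwiazda passed to a continuum of classes in Ref.~\cite{BCG} and obtained measure valued solutions. The same notion is used for sedimentation in Ref.~\cite{BGK}. As far as we know, the existence of global distributional solutions to the continuum model has remained open, even close to a homogeneous state.

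Here we solve this problem near stable homogeneous states, in any space dimension. The outcome differs sharply from that for finitely many classes. Suppose that the initial perturbation has size $\eps$, is smooth in the preferred velocity, and is merely measurable in position. Then there is a global solution with
\[
|\nabla^j(\rho(t,x)-\rho_\infty)|\le C\eps\,t^{-j}\qquad\text{for all }t>0,
\]
up to an order $j$ that depends only on the smoothness in velocity. The result covers Riemann data, periodic data and data of infinite variation. The background density $\rho_\infty$ need not be small. If the preferred velocities fill a convex set that reaches the origin, every density below the point of maximal flow is allowed. Large perturbations and congested states are not covered.

The mechanism is phase mixing, as in Landau damping. For the Vlasov--Poisson system on the torus, damping is known in analytic and Gevrey classes, see Ref.~\cite{MV}, while echoes obstruct it in Sobolev spaces, see Ref.~\cite{Be}. Our equation loses a derivative, like the Vlasov--Benney equation, which was solved locally in time under a Penrose condition in Ref.~\cite{HR}. We write the solution as a superposition of monokinetic flows, an idea that goes back to Ref.~\cite{Za} and Ref.~\cite{Gre}. However, we label the flows by their initial \emph{position}, so that each of them is an expanding fan and the data are never differentiated in space. Expansion damps derivatives, as it does in Ref.~\cite{BD} and Ref.~\cite{Gra}. The loss of a derivative cancels in the second variation of a free energy of the kind used in Ref.~\cite{TC}. The remaining linear terms are handled by compactness, with the velocity averaging argument of Ref.~\cite{GLPS} and Ref.~\cite{PS}.

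Section \ref{s:mod} presents the model, the stability condition and a nonlocal approximation. Section \ref{s:ex} contains the a priori estimates, the existence theorem and two examples. Uniqueness for the one-dimensional traffic model is proved in Section \ref{s:1d}.

\section{Discrete and continuous models for heterogeneous flows}\label{s:mod}

\subsection{Finitely many classes}
Let $\rho_i$ be the density of the individuals with preferred velocity $\xi_i\in\R^d$. Each of them is slowed down by a factor $v$ that depends on the total density, which gives
\[
\pa_t\rho_i+\nabla\cdot(v(\rho)\xi_i\rho_i)=0,\qquad \rho=\rho_1+\dots+\rho_n .
\]
For $d=1$ and $\xi_i>0$ this is the model of Ref.~\cite{WW} and Ref.~\cite{BC}. Velocities of both signs describe counterflow, and $d=2$ describes intersecting streams.

\subsection{The kinetic model}
For a continuum of classes with distribution $f(t,x,\xi)\ge0$, where $x,\xi\in\R^d$, we obtain
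\begin{equation}\label{kin}
\pa_tf+\nabla_x\cdot(v(\rho)\xi f)=0,\qquad \rho=\int f\,d\xi,\qquad f|_{t=0}=f_0 .
\end{equation}
Every function of $\xi$ alone is an equilibrium. We fix an integer $k\ge d+4$ and make the following assumptions.

\smallskip
\noindent\textbf{(A1)} The equilibrium is $f_\infty=g_\infty^2$, where $g_\infty\in C^\infty(\R^d)$ vanishes for $|\xi|\ge1$. The function $v$ is smooth near $\rho_\infty:=\int f_\infty\,d\xi$, with $v(\rho_\infty)=1$ and $c:=-v'(\rho_\infty)\ge0$.

\smallskip
\noindent\textbf{(A2)} The datum is $f_0=g_0^2$, where $g_0$ is measurable and each $g_0(y,\cdot)$ is a $C^{k+1}(\R^d)$ function vanishing for $|\xi|\ge1$. We set
\[
\eps:=\sup_{y\in\R^d}\|g_0(y,\cdot)-g_\infty\|_{C^{k+1}} .
\]

The normalizations $|\xi|\le1$ and $v(\rho_\infty)=1$ are a choice of units. Only densities close to $\rho_\infty$ will occur. We therefore modify $v$ away from $\rho_\infty$ so that $\frac12\le v\le2$ and all its derivatives are bounded.

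\subsection{Linear stability}
For a unit vector $\nu$ and $\operatorname{Im}z>0$ let
\[
L(z,\nu):=c\int f_\infty(\xi)\frac{\xi\cdot\nu}{\xi\cdot\nu-z}\,d\xi .
\]
If $L(z,\nu)=1$, the linearization of \eqref{kin} has the plane wave solutions
\begin{equation}\label{wave}
\varphi(x\cdot\nu-zt)\,f_\infty(\xi)\frac{\xi\cdot\nu}{\xi\cdot\nu-z}.
\end{equation}
In analogy with Ref.~\cite{Pe} we call $f_\infty$ \emph{stable} if
\begin{equation}\label{pen}
\inf\big\{|1-\theta L(z,\nu)|:\ \operatorname{Im}z>0,\ |\nu|=1,\ 0\le\theta\le1\big\}>0 .
\end{equation}
The vacuum $f_\infty=0$ is stable. Note that $1-c\rho_\infty=(\rho v)'(\rho_\infty)$.

\begin{proposition}\label{p:pen}
Every stable equilibrium satisfies $c\rho_\infty<1$. Moreover, with $\Omega=\{f_\infty>0\}$:
\begin{itemize}
\item[(i)] If $\Omega$ is convex and $0\in\overline\Omega$, then $f_\infty$ is stable if and only if $c\rho_\infty<1$.
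\item[(ii)] If $d=1$ and $\Omega=(a,b)$ with $a\ge0$, then $f_\infty$ is stable if and only if
\begin{equation}\label{pen1}
c\int_a^b\frac{\xi f_\infty(\xi)}{\xi-a}\,d\xi<1 .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
Let $F_\nu\in C_c^\infty(\R)$ be the marginal of $f_\infty$ in the direction $\nu$. Then
\[
L(z,\nu)=c\rho_\infty+cz\int\frac{F_\nu(s)}{s-z}\,ds .
\]
This function extends continuously to $\operatorname{Im}z\ge0$ and tends to zero at infinity, uniformly in $\nu$. Hence \eqref{pen} holds if and only if the extension avoids $[1,\infty)$. The first claim follows from $L(0,\nu)=c\rho_\infty$.

We may assume $c>0$, and we look for the real values of $L$. If $\operatorname{Im}z>0$ and $L$ is real, then $\int sF_\nu|s-z|^{-2}ds=0$, and so
\[
L=c\rho_\infty-c|z|^2\int F_\nu|s-z|^{-2}\,ds\le c\rho_\infty .
\]
For real $z\neq0$ we have $\operatorname{Im}L=\pi czF_\nu(z)$, so only the zeros of $F_\nu$ matter. In case (i), the set $\{F_\nu>0\}$ is an interval whose closure contains $0$. Thus $z/(s-z)\le0$ for $s$ inside and $z$ outside this interval, and again $L\le c\rho_\infty$. In case (ii), $L\le0$ for $z\ge b$, while $L$ increases on $(-\infty,a]$ from $0$ to the left hand side of \eqref{pen1}.
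\end{proof}

\begin{remark}
These thresholds are sharp for the linearized equation. If the left hand side of \eqref{pen1} exceeds $1$, there is a real root $z<a$, and \eqref{wave} transports any profile $\varphi$ without smoothing it. If $f_\infty$ is even and $c\rho_\infty>1$, there is a root on the imaginary axis, and plane waves grow at a rate proportional to their frequency.
\end{remark}

\subsection{A nonlocal approximation}\label{s:app}
Let $K_1\ge0$ be a smooth even kernel with integral one, support in the unit ball and nonnegative Fourier transform, for example a convolution square. For $\eta>0$ we set $K(x)=\eta^{-d}K_1(x/\eta)$ and consider the characteristics
\begin{equation}\label{char}
\pa_tX=w(t,X)\,\xi,\quad X(0,y,\xi)=y,\qquad
w=\begin{cases}1,&t<\eta,\\ v(r),\quad r:=K*\rho,&t\ge\eta.\end{cases}
\end{equation}
Here $f(t,\cdot,\xi)$ is the image of $f_0(\cdot,\xi)$ under $X(t,\cdot,\xi)$ and $\rho=\int f\,d\xi$, so that
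\[
r(t,x)=\iint K(x-X(t,y,\xi))f_0(y,\xi)\,dy\,d\xi .
\]
Since $|X-y|\le2t|\xi|$, this integral and each of its $x$-derivatives are bounded independently of $w$, for fixed $\eta$ and bounded $t$. The integral is also Lipschitz in $X$ for the supremum norm. Picard iteration therefore gives a unique global solution, and $r$ is smooth in $x$.

\section{Global existence for the kinetic problem}\label{s:ex}

We first derive estimates for \eqref{char} that are uniform in $\eta$. Constants $C$ and the symbol $O$ depend only on $d$, $k$, $v$, $g_\infty$ and $K_1$. Throughout this section $f_\infty$ is stable.

Fix $\gamma\in(0,1]$ with $e^\gamma c\rho_\infty<1$. For $T\ge\eta$ and $x_0\in\R^d$ define
\[
\chi(x)=\exp\Big(-\gamma\sqrt{1+|x-x_0|^2/T^2}\Big),\qquad
\|\varphi\|^2=\|\varphi\|_{T,x_0}^2=T^{-d}\int\chi\,\varphi^2\,dx .
\]
We have $\|K*\varphi\|\le C\|\varphi\|$. Covering $\R^d$ by balls of radius $t$ gives
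\begin{equation}\label{cover}
\|\varphi\|_{T,x_0}\le C\sup_{x_1}\|\varphi\|_{t,x_1}\qquad\text{for }t\le T .
\end{equation}
We use the scaled gradient $D=t\nabla_x$ and set $\Lambda_r=\sum_{j=0}^k|D^j(r-\rho_\infty)|$. The working hypothesis on an interval $[\eta,T^*]$ is
\begin{equation}\label{H}
\eps\le\delta,\qquad \|\Lambda_r(T)\|_{T,x_0}\le\delta\quad\text{for all }T\in[\eta,T^*],\ x_0\in\R^d .
\end{equation}
The number $\ell:=\lceil k/2\rceil+1$ satisfies $k-\ell>d/2$. Hence \eqref{H} and the Sobolev embedding yield $|D^j(r-\rho_\infty)|\le C\delta$ for $j\le\ell$.

\subsection{Decomposition into fans}
Let $B=\{|\xi|\le2\}$. We call the family of characteristics $X(t,y,\xi)$, $\xi\in B$, the \emph{fan} issuing from $y$. Since individuals move on straight lines,
\[
X=y+t\sigma\xi,\qquad \T\sigma=w-\sigma,\qquad\sigma|_{t=\eta}=1,
\]
where $\sigma=\sigma(t,y,\xi)$ is a scalar and $\T=t\pa_t$ at fixed $(y,\xi)$. Functions of $(t,x)$ are regarded as functions on the fan through $x=X$. As long as $\pa_\xi X$ is invertible, $x$ is a local coordinate on the fan, and $D$ acts on all functions of $\xi$. Applying $D$ to $X=y+t\sigma\xi$ gives
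\[
A:=D\xi=t(\pa_\xi X)^{-1}=\frac{I-\xi\otimes D\sigma}{\sigma},\qquad
J:=\det A=\frac{1-\xi\cdot D\sigma}{\sigma^d}.
\]
With $P_{ji}:=D_i(w\xi_j)-\delta_{ij}$, the chain rule and Liouville's formula read
\begin{equation}\label{comm}
\T D_i=D_i\T-\sum_jP_{ji}D_j,\qquad \T J=-J\tr P .
\end{equation}
By iteration, $\T D^\alpha h-D^\alpha\T h$ is a linear combination of products
\begin{equation}\label{comm2}
D^\beta P\,D^{\beta'}h,\qquad|\beta|+|\beta'|=|\alpha|,\quad|\beta'|\ge1 .
\end{equation}
Since $\tr A=(d-1)/\sigma+\sigma^{d-1}J$, we also have
\begin{equation}\label{trP}
\tr P=w\sigma^{d-1}J+(d-1)\frac w\sigma-d+\xi\cdot Dw .
\end{equation}
In the \emph{unperturbed case} $\sigma\equiv1$, $r\equiv\rho_\infty$ we have $D=\nabla_\xi$, $J=1$ and $P=0$. Put $\Lambda_\sigma=\sum_{j=0}^k|D^j(\sigma-1)|$ and $\Lambda=\Lambda_\sigma+\Lambda_r$.

Remainders will be estimated by the following \emph{counting rule}. The quantities $A$, $J$ and $P$ are smooth functions of $(\xi,\sigma,r,D\sigma,Dr)$. Applying $D$ to such a function $j\le k+1$ times produces a sum of terms
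\[
\Phi(\xi,\sigma,r,D\sigma,Dr)\prod_iD^{a_i}\varphi_i,\qquad\varphi_i\in\{\sigma,r\},\quad a_i\ge2,\quad\sum_i(a_i-1)\le j .
\]
Because $2\ell\ge k+2$, at most one $a_i$ exceeds $\ell$. Suppose that the derivatives of order at most $\ell$ are bounded. Then any sum of such terms that contains no derivative of order greater than $k$, and that vanishes in the unperturbed case, is $O(\Lambda)$. It is $O(\Lambda_\sigma)$ if $r$ does not occur. The same holds when the terms carry derivatives of $g_0$ as additional factors.

\begin{lemma}\label{l:fan}
Assume \eqref{H} with $\delta$ sufficiently small. Then, for $\eta\le t\le T^*$ and all $y$, the map $\xi\mapsto X(t,y,\xi)$ is a diffeomorphism of $B$ onto its image, and $|D^j(\sigma-1)|\le C\delta$ for $j\le\ell$. Along each characteristic,
\begin{equation}\label{duh}
\Lambda_\sigma(t)\le C\int_\eta^t\Big(\frac st\Big)^{1/2}\Lambda_r(s)\,\frac{ds}s .
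\end{equation}
\end{lemma}

\begin{proof}
By \eqref{comm2}, the function $\T D^\alpha(\sigma-1)+D^\alpha(\sigma-1)$ equals $D^\alpha(w-1)$ plus a combination of products $D^\beta P\,D^{\beta'}\sigma$. Let $\lambda=\sum_{j\le\ell}|D^j(\sigma-1)|$. As long as $\lambda\le\frac14$, we obtain
\[
\T\lambda\le-\lambda+C\delta+C(\delta+\lambda)\lambda .
\]
Since $\lambda(\eta)=0$, it follows that $\lambda\le C\delta$. Thus $A$ stays bounded and $\pa_\xi X$ cannot degenerate. The map $\xi\mapsto t\sigma\xi$ preserves each ray from the origin and has nonzero derivative along it, so it is injective.

Now let $|\alpha|\le k$. In each product $D^\beta P\,D^{\beta'}\sigma$ both factors are $O(\Lambda)$. One of them is $O(\delta)$, because $|\beta'|\le\ell$ or $|\beta|\le\ell-1$. Hence $\T\Lambda_\sigma\le-\frac12\Lambda_\sigma+C\Lambda_r$, which gives \eqref{duh}.
\end{proof}

For a function $h(t,y,\xi)$ we introduce its average over the fans through a point,
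\[
[h](t,x)=t^{-d}\int h\big(t,y,\xi(t,x,y)\big)\,dy .
\]
Here $\xi(t,x,y)$ solves $X(t,y,\xi)=x$, and $y$ ranges over the fans that contain $x$. Then $[1]\le C$ and
\[
\int\varphi\,[h]\,dx=\iint\varphi(X)\,h\,J^{-1}\,d\xi\,dy .
\]
If $h$ is $C^1$ in $(t,\xi)$ and vanishes for $|\xi|\ge1$, this formula and \eqref{comm} give
\begin{equation}\label{avg}
D[h]=[Dh],\qquad t\pa_t[h]+D\cdot[w\xi h]=[\T h+h\tr P].
\end{equation}
If $\psi(\xi)$ is smooth and vanishes for $|\xi|\ge1$, then $\int\psi\,d\xi=[\psi(\sigma\xi)]$, because $\sigma\xi=(x-y)/t$. Therefore
\begin{equation}\label{avgpsi}
[\psi]=\int\psi\,d\xi+O\big([\,|\sigma-1|\,]\big).
\end{equation}

We write $\tn{h}^2=T^{-d}\int\chi[h^2]\,dx$. Then $\|[h]\|\le C\tn{h}$, and $\tn{\varphi}\le C\|\varphi\|$ for functions of $x$. For $t\le T$, the quantity $\tn h^2$ is comparable to $T^{-d}\iint\chi(y)h^2\,d\xi\,dy$. So \eqref{duh} and Minkowski's inequality imply
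\begin{equation}\label{duh2}
\tn{\Lambda_\sigma(t)}\le C\int_\eta^t\Big(\frac st\Big)^{1/2}\|\Lambda_r(s)\|\,\frac{ds}s,\qquad\eta\le t\le T\le T^* .
\end{equation}

\subsection{The energy estimate}
The density and the momentum are
\[
\rho=[g^2],\qquad p:=\int\xi f\,d\xi=[\xi g^2],\qquad\text{where } g:=g_0\sqrt J .
\]
Since $J$ contains $D\sigma$, Lemma \ref{l:fan} controls only $k-1$ derivatives of $\rho$. To recover the last one we consider
\[
G_\alpha:=D^\alpha g-(\pa^\alpha g_\infty)(\xi),\qquad G:=(G_\alpha)_{|\alpha|=k},
\]
and, for $|\alpha|=k$, the averages $R_\alpha:=2[gG_\alpha]$ and $q_\alpha:=[\xi gG_\alpha]$. Let $M$ be the finite family of moments $[\psi G_\alpha]$ with $|\alpha|=k$ and $\psi\in\{g_\infty,\pa_1g_\infty,\dots,\pa_dg_\infty\}$. For fixed $T\le T^*$ and $x_0$ we set
\[
Y(t)=\tn{G(t)},\qquad Z(t)=\eps+\tn{\Lambda(t)}+\|M(t)\|,\qquad\eta\le t\le T .
\]

\begin{lemma}\label{l:top}
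Under the assumptions of Lemma \ref{l:fan} we have, for $|\alpha|<k$,
\begin{equation}\label{low}
|G_\alpha|\le C(\eps+\Lambda_\sigma),\qquad|D^\alpha(\rho-\rho_\infty)|\le C(\eps+[\Lambda_\sigma]).
\end{equation}
For $|\alpha|=k$ we have $D^\alpha\rho=R_\alpha+S_\alpha$, where
\begin{equation}\label{RS}
|S_\alpha|\le C(\eps+[\Lambda_\sigma]),\qquad\|R_\alpha\|+\|DS_\alpha\|\le C(\delta Y+Z),
\end{equation}
and
\begin{equation}\label{Geq}
\T G_\alpha=-G_\alpha-\tfrac12v'(r)\,g\,\xi\cdot D(K*R_\alpha)+F_\alpha,\qquad\tn{F_\alpha}\le C(\delta Y+Z).
\end{equation}
\end{lemma}

\begin{proof}
The counting rule gives the first bound in \eqref{low}. It also gives
\begin{equation}\label{GJ}
G_\alpha=\frac g{2J}D^\alpha J+O(\eps+\Lambda_\sigma)\qquad\text{for }|\alpha|=k,
\end{equation}
since $D^{k+1}\sigma$ enters $D^\alpha g$ only through $D^\alpha J$. For $|\alpha|\le\ell-1$ we have $G_\alpha=O(\delta)$. If $|\alpha|<k$, then $D^\alpha(g^2)=\pa^\alpha f_\infty+O(\eps+\Lambda_\sigma)$. The second bound in \eqref{low} now follows from \eqref{avg} and \eqref{avgpsi}. In the same way $\rho=\rho_\infty+O(\delta)$.

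Let $|\alpha|=k$. Then $S_\alpha=[\Sigma]$ with
\[
\Sigma=2g\,\pa^\alpha g_\infty+\sum_{0<\beta<\alpha}\binom\alpha\beta D^\beta g\,D^{\alpha-\beta}g=\pa^\alpha f_\infty+O(\eps+\Lambda_\sigma).
\]
In $D_i\Sigma$, derivatives of $g$ of order $k$ appear only multiplied by first derivatives of $g$. Hence
\[
D_i\Sigma=\pa_i\pa^\alpha f_\infty+2\sum_j\alpha_j\,\pa_jg_\infty\,G_{\alpha-e_j+e_i}+O(\delta|G|+\eps+\Lambda_\sigma).
\]
Derivatives of $f_\infty$ have integral zero, so \eqref{avgpsi} yields the bounds for $S_\alpha$ and $DS_\alpha$. The bound for $R_\alpha$ follows from $g=g_\infty+O(\delta)$.

Finally, $\T G_\alpha=\T D^\alpha g$ and $\T g=-\frac12g\tr P$. By \eqref{comm2}, the Leibniz rule and $P=O(\delta)$,
\[
\T G_\alpha=-\tfrac12g\,D^\alpha\tr P+O(\delta|G|+\Lambda).
\]
From \eqref{trP} we get
\[
D^\alpha\tr P=w\sigma^{d-1}D^\alpha J+v'(r)\,\xi\cdot D(K*D^\alpha\rho)+O(\Lambda).
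\]
We insert \eqref{GJ}, use $w\sigma^{d-1}J=1+O(\delta)$, and include the contribution of $K*DS_\alpha$ in $F_\alpha$. This proves \eqref{Geq}.
\end{proof}

The term $-G_\alpha$ in \eqref{Geq} is the damping caused by the expansion of the fans. The next term loses a derivative. It cancels in an energy modelled on the second variation of the free energy
\begin{equation}\label{free}
\iint f\log f\,d\xi\,dx+\int\Phi(\rho)\,dx,\qquad\Phi'=\log v .
\end{equation}

\begin{lemma}\label{l:en}
Assume \eqref{H} with $\delta$ sufficiently small. Then
\[
Y(T)^2\le C\eps^2+C\int_\eta^T\Big(\frac tT\Big)^{1/2}Z(t)^2\,\frac{dt}t .
\]
\end{lemma}

\begin{proof}
Let $a=\chi\,v'(r)/v(r)$ and
\[
E=Y^2+\frac1{4T^d}\sum_{|\alpha|=k}\int a\,R_\alpha\,K*R_\alpha\,dx .
\]
We have $R_\alpha^2\le4\rho[G_\alpha^2]$, and $\chi$ varies by at most a factor $e^\gamma$ over distances $\eta\le T$. So the modulus of the second term in $E$ is at most $(e^\gamma c\rho_\infty+C\delta)Y^2$. By the choice of $\gamma$,
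\begin{equation}\label{coer}
C^{-1}Y^2\le E\le2Y^2 .
\end{equation}

We fix $\alpha$, drop the index, and write $\widetilde R=K*R$. Using \eqref{avg} with $h=G_\alpha^2$, equation \eqref{Geq} and $|D\chi|\le(t/T)\chi$, we find
\begin{equation}\label{e1}
t\frac d{dt}\tn{G_\alpha}^2\le-2\tn{G_\alpha}^2-\frac1{T^d}\int\chi v'(r)\,q\cdot D\widetilde R\,dx+C\frac tTY^2+C(\delta Y+Z)Y .
\end{equation}
The choice $h=2gG_\alpha$ gives
\begin{equation}\label{Req}
t\pa_tR=-2D\cdot(wq)-v'(r)\,p\cdot D\widetilde R+H,\qquad\|H\|+\|q\|\le C(Y+Z).
\end{equation}
The functions $p$, $Dp$, $Dw$ and $t\pa_tr=-K*D\cdot(wp)$ are bounded. Hence $|a|+|Da|+|t\pa_ta|\le C\chi$. The commutator
\[
\Gamma(x):=K*(aR)-a\widetilde R=\int K(x-x')\big(a(x')-a(x)\big)R(x')\,dx'
\]
therefore satisfies
\begin{equation}\label{fried}
|\Gamma|+|D\Gamma|\le C\chi\,\big(K+|x||\nabla K|\big)*|R| ,
\end{equation}
and the $L^1$ norm of the kernel on the right does not depend on $\eta$. As $K$ is even,
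\[
t\frac d{dt}\,\frac14\int aR\widetilde R\,dx=\frac14\int t\pa_ta\,R\widetilde R\,dx+\int\Big(\frac12a\widetilde R+\frac14\Gamma\Big)\,t\pa_tR\,dx .
\]
We insert \eqref{Req} and integrate by parts, using \eqref{fried} and $\widetilde RD\widetilde R=\frac12D(\widetilde R^2)$. The only term that retains a derivative of $\widetilde R$ is $\int aw\,q\cdot D\widetilde R\,dx$. All the others are bounded by $CT^d\|R\|(\|R\|+\|q\|+\|H\|)$. Since $aw=\chi v'(r)$, the remaining term cancels the integral in \eqref{e1}. Summing over $\alpha$ and using \eqref{RS} and \eqref{coer}, we obtain for small $\delta$
\[
t\frac{dE}{dt}\le-2Y^2+C\frac tTY^2+C(\delta Y+Z)(Y+Z)\le\Big(-\frac12+C\frac tT\Big)E+CZ^2 .
\]
At $t=\eta$ we have $G_\alpha=\pa^\alpha(g_0-g_\infty)$, so $E(\eta)\le C\eps^2$. Gronwall's lemma completes the proof.
\end{proof}

\subsection{Closing the estimate}
The quantity $Z$ is of the same order as $Y$, and the constant in Lemma \ref{l:en} is not small. At this point we use the full strength of \eqref{pen}. Define
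\[
\mu(T^*)=\sup_{\eta\le T\le T^*}\ \sup_{x_0}\Big(\tn{G(T)}_{T,x_0}+\|\Lambda_r(T)\|_{T,x_0}\Big).
\]

\begin{proposition}\label{p:close}
There are $\delta_0>0$ and $C_*$, independent of $\eta$, $T^*$ and $g_0$, such that $\eps\le\delta_0$ and $\mu(T^*)\le\delta_0$ imply $\mu(T^*)\le C_*\eps$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of data and parameters along which $\mu\to0$ and $\eps/\mu\to0$. We omit the index of the sequence. Hypothesis \eqref{H} holds with $\delta=\mu$. Choose $T$ and $x_0$ at which at least half of the supremum is attained. The substitution $(t,x)\mapsto(Tt,x_0+Tx)$ replaces $\eta$ by $\eta/T$ and changes neither $\eps$ nor $\mu$. So we may assume $T=1$, $x_0=0$ and
\begin{equation}\label{half}
Y(1)+\|\Lambda_r(1)\|\ge\mu/2 .
\end{equation}
By \eqref{cover} and \eqref{duh2}, we have $Y(t)+Z(t)\le C\mu$ for $\eta\le t\le1$, and the same bound holds with any other centre $x_0$. Passing to a subsequence, $\eta\to\eta_*\in[0,1]$. Let $Q=(\eta_*,1)\times\R^d$.

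\smallskip
\emph{Step 1: low frequencies.} For $s\ge\eta$ we have $|X(s)-y-s\xi|\le C\mu s$ and $|\nabla r|\le C\mu/s$. Hence
\[
X(t,y,\xi)=y+t\xi-c\,\xi\int_\eta^t(r-\rho_\infty)(s,y+s\xi)\,ds+O(\mu^2).
\]
Let $\varphi$ be a Schwartz function with compactly supported Fourier transform, and put $u=\varphi*(\rho-\rho_\infty)$. Taylor expansion in $\varphi*\rho=\iint\varphi(x-X)f_0\,dy\,d\xi$ gives
\[
u(t,x)=c\int_\eta^t\!\int f_\infty(\xi)\,\xi\cdot\nabla(K*u)\big(s,x-(t-s)\xi\big)\,d\xi\,ds+O_\varphi(\eps+\mu^2).
\]
By Bernstein's inequality, $\|\nabla u\|_\infty\le C_\varphi\|u\|_\infty$. Gronwall's lemma then shows that $u=o(\mu)$ uniformly. The functions $(\rho-\rho_\infty)/\mu$ are bounded, and such $\varphi$ are dense in $L^1$. Thus $(\rho(t)-\rho_\infty)/\mu\to0$ in the sense of distributions for every $t\in(\eta_*,1)$.

\smallskip
\emph{Step 2: high frequencies.} We claim that $M/\mu$ and $R_\alpha/\mu$ are relatively compact in $L^2_{loc}(Q)$. Fix $|\alpha|=k$. We label the fans through $(t,x)$ by $\zeta=(x-y)/t=\sigma\xi$, and denote by $h(t,x,\zeta)$ the value of $G_\alpha/\mu$, extended by zero. Then $h$ is bounded in $L^2_{loc}$ and vanishes for $|\zeta|\ge2$. Since $\zeta=\xi+O(\mu)$, we have, in $L^2_{loc}(Q)$,
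\[
\frac{[\psi G_\alpha]}\mu=\int\psi h\,d\zeta+O(\mu),\qquad\frac{R_\alpha}\mu=2\varrho+O(\mu),\qquad\varrho:=\int g_\infty h\,d\zeta .
\]

For fixed $y$ we have $\T=t(\pa_t+w\xi\cdot\nabla_x)$. The coefficients $w\xi$ and $v'(r)g\xi$ in \eqref{Geq} differ by $O(\mu)$ from $\zeta$ and $-cg_\infty(\zeta)\zeta$, and all four have bounded $D$-derivatives. We move the differences under a divergence. The change from $y$ to $\zeta$ leaves $\pa_t+\zeta\cdot\nabla_x$ unchanged and turns $\nabla_x$ into $\nabla_x+t^{-1}\nabla_\zeta$. So \eqref{Geq} becomes
\begin{equation}\label{heq}
(\pa_t+\zeta\cdot\nabla_x)h-c\,g_\infty\,\zeta\cdot\nabla_x(K*\varrho)=\nabla_{x,\zeta}\cdot e+b,
\end{equation}
where $e\to0$ and $b$ is bounded in $L^2_{loc}$. Multiplying $h$ by a cutoff function of $(t,x)\in Q$ preserves this form, since the commutator with $\nabla K*$ is bounded as in \eqref{fried}. We may thus assume that $h$, $e$ and $b$ have a fixed compact support.

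We take the Fourier transform in $(t,x)$, with dual variables $(\tau,\kappa)$, and consider $N:=|(\tau,\kappa)|\ge1$. For $0<\lambda<1$ put $\omega=\tau+\zeta\cdot\kappa-i\lambda N$. Distinguishing the cases $|\kappa|\ge N/4$ and $|\kappa|<N/4$, one finds
\[
\int_{|\zeta|\le2}\frac{\lambda^2N^2}{|\omega|^2}\,d\zeta\le C\lambda,\qquad\int_{|\zeta|\le2}\frac{|\kappa|}{|\omega|}\,d\zeta\le C\log\frac2\lambda .
\]
Add $\lambda N\hat h$ to both sides of the transformed equation \eqref{heq}, multiply by $\psi/(i\omega)$ and integrate in $\zeta$. This gives
\begin{equation}\label{four}
\Big|\int\psi\hat h\,d\zeta-\widehat K\hat\varrho\;c\int\frac{\psi g_\infty\,\zeta\cdot\kappa}\omega\,d\zeta\Big|\le\mathcal E,
\end{equation}
where
\[
\mathcal E:=C\sqrt\lambda\,\|\hat h\|_{L^2_\zeta}+C_\lambda\big(\|\hat e\|_{L^2_\zeta}+N^{-1}\|\hat b\|_{L^2_\zeta}\big).
\]
For $\psi=g_\infty$ and $\kappa\ne0$, the left hand side of \eqref{four} is $|1-\widehat KL(z,\nu)|\,|\hat\varrho|$, with $\nu=\kappa/|\kappa|$ and $z=(-\tau+i\lambda N)/|\kappa|$. Since $0\le\widehat K\le1$, condition \eqref{pen} yields $|\hat\varrho|\le C\mathcal E$. Returning to \eqref{four}, we get $|\int\psi\hat h\,d\zeta|\le C\mathcal E\log(2/\lambda)$ for each of our weights $\psi$. Therefore
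\[
\limsup\Big\|\int\psi\hat h\,d\zeta\Big\|_{L^2(N\ge N_0)}\le C\sqrt\lambda\log\frac2\lambda+\frac{C_\lambda}{N_0}.
\]
Choosing first $\lambda$ small and then $N_0$ large proves the claim.

\smallskip
\emph{Step 3: conclusion.} For $|\alpha|=k$, the function $D^\alpha\rho/\mu$ is the sum of $R_\alpha/\mu$, which is compact, and $S_\alpha/\mu$, whose $x$-gradient is bounded in $L^2_{loc}$ by \eqref{RS}. So it is uniformly close in $L^2_{loc}(Q)$ to its mollifications in $x$. The same is true of the lower derivatives. The mollifications tend to zero by Step 1. Hence $\Lambda_r/\mu\to0$ in $L^2_{loc}(Q)$.

Large values of $|x|$, and times close to $\eta_*$ or $1$, contribute little because of the uniform bounds and the weights $\chi$ and $(s/t)^{1/2}$. Thus \eqref{duh2} gives $\tn{\Lambda_\sigma(t)}=o(\mu)$ for $\eta_*<t<1$ and for $t=1$.

Next, write $\alpha=\alpha'+e_i$ for $|\alpha|=k$. Then $G_\alpha=D_iG_{\alpha'}+O(\Lambda_\sigma)$, and by \eqref{low}
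\[
[\psi G_\alpha]=D_i[\psi G_{\alpha'}]+O(\eps+[\Lambda_\sigma]),\qquad[\psi G_{\alpha'}]=O(\eps+[\Lambda_\sigma]).
\]
So $M/\mu\to0$ in the sense of distributions, and in $L^2_{loc}(Q)$ by Step 2. Altogether, $Z/\mu$ is bounded and tends to zero in measure on $(\eta_*,1)$. Lemma \ref{l:en} gives $Y(1)=o(\mu)$. By Lemma \ref{l:top},
\begin{equation}\label{rhoHk}
\|\Lambda_r\|\le C\sum_{j\le k}\|D^j(\rho-\rho_\infty)\|\le C\big(\eps+Y+\tn{\Lambda_\sigma}\big),
\end{equation}
so $\|\Lambda_r(1)\|=o(\mu)$ as well. This contradicts \eqref{half}.
\end{proof}

\subsection{Existence of weak solutions}

\begin{definition}\label{d:weak}
A weak solution of \eqref{kin} is a function $f\ge0$ on $[0,\infty)\times\R^{2d}$ with the following properties. It vanishes for $|\xi|>1$ and has a bounded density $\rho$. It is weakly continuous in $t$ as a measure in $(x,\xi)$. For all $\varphi\in C_c^1([0,\infty)\times\R^{2d})$ it satisfies
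\[
\int_0^\infty\!\!\iint f\,\big(\pa_t\varphi+v(\rho)\,\xi\cdot\nabla_x\varphi\big)\,dx\,d\xi\,dt+\iint f_0\,\varphi(0)\,dx\,d\xi=0 .
\]
\end{definition}

\begin{theorem}[Global existence]\label{t:main}
Let $d\ge1$ and $k\ge d+4$, and let $f_\infty$ satisfy \textup{(A1)} and \eqref{pen}. There are constants $\eps_0,C>0$ with the following property. For every datum that satisfies \textup{(A2)} with $\eps\le\eps_0$, equation \eqref{kin} has a global weak solution such that $f\log f\in L^\infty_{loc}([0,\infty);L^1_{loc})$ and
\begin{equation}\label{decay}
\|\nabla^j(\rho(t)-\rho_\infty)\|_{L^\infty(\R^d)}\le\frac{C\eps}{t^j}\qquad\text{for all }t>0\text{ and }0\le j<k-\frac d2 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\eta>0$. At $t=\eta$ we have $\sigma\equiv1$, so $\mu(\eta)\le C\eps$ by \eqref{rhoHk}. The function $\mu(T^*)$ is continuous as long as the fans do not degenerate, and Lemma \ref{l:fan} excludes degeneration while $\mu\le\delta_0$. For small $\eps_0$, Proposition \ref{p:close} therefore gives $\mu(T^*)\le C_*\eps$ for all $T^*$. By \eqref{duh2}, \eqref{rhoHk} and the Sobolev embedding, the approximate density $\rho^\eta$ satisfies \eqref{decay} for $t\ge\eta$. Moreover $|t\pa_t\rho^\eta|=|D\cdot(wp)|\le C$. Along a subsequence $\eta\to0$, both $\rho^\eta$ and $r^\eta$ thus converge locally uniformly on $\{t>0\}$ to a function $\rho$ that satisfies \eqref{decay}.

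The speeds $w^\eta$ are bounded and $|\nabla w^\eta|\le C\eps/t$. For two values $\eta,\eta'<s<t$, Gronwall's lemma gives
\begin{equation}\label{nag}
|X^\eta-X^{\eta'}|(t)\le\Big(\frac ts\Big)^{C\eps}\Big(Cs+t\sup|w^\eta-w^{\eta'}|\Big),
\end{equation}
where the supremum is taken over a compact subset of $[s,t]\times\R^d$. We may assume $C\eps_0<1$. Letting first $\eta,\eta'\to0$ and then $s\to0$, we see that $X^\eta$ converges locally uniformly to a flow $X$ with $\pa_tX=v(\rho(t,X))\xi$. The image $f(t)$ of $f_0$ under this flow is a measure with density $\rho$ in $x$, and it satisfies the identity in Definition \ref{d:weak}.

It remains to show that $f(t)$ is a function. We use the free energy \eqref{free}, with the weight $\chi$ for a fixed $T$. For the approximations and $\eta\le t\le T$,
\begin{align*}
\frac d{dt}\iint\chi f\log f\,d\xi\,dx&=\iint w\,\xi\cdot\nabla\chi\,f\log f\,d\xi\,dx-\int w\,p\cdot\chi\nabla\log w\,dx,\\
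\frac d{dt}\int\chi\,\Phi(r)\,dx&=\int w\,p\cdot K*\nabla(\chi\log w)\,dx .
\end{align*}
Since $|\nabla^2(\chi\log w)|\le C\chi/t^2$, we have
\[
|K*\nabla(\chi\log w)-\chi\nabla\log w|\le C\chi\Big(\frac1T+\frac\eta{t^2}\Big).
\]
The integral of $1/T+\eta/t^2$ over $(\eta,T)$ is at most $2$. Also $\Phi(r)$ is bounded, $f\log f\ge-1/e$, and $f$ is freely transported until time $\eta$. Gronwall's lemma now bounds $\iint\chi f|\log f|\,d\xi\,dx$ on $[0,T]$, uniformly in $\eta$. So $f^\eta(t)$ converges weakly in $L^1_{loc}$, and the bound passes to the limit.
\end{proof}

\subsubsection{Example I: Platoons and Riemann data.}
Let $f_0(x,\xi)=a(x)f_\infty(\xi)$, where $f_\infty$ is stable and $a$ is any measurable function with $\|a-1\|_\infty$ small. Then (A2) holds with $\eps\le C\|a-1\|_\infty$. By \eqref{decay}, all jumps in the density disappear at once, whatever their sign. For a single class with concave flux, an upward jump persists as a shock. Taking $f_\infty=0$, the theorem also applies to light traffic with empty stretches of road.

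\subsubsection{Example II: Periodic boundary conditions.}
If $f_0$ has period $L_0$ in each space variable, so do the approximations and their limit. The mean density $\overline\rho$ is conserved. Poincar\'e's inequality and \eqref{decay} give
\[
\|\rho(t)-\overline\rho\|_{L^\infty}\le C\eps\,(L_0/t)^{j}\qquad\text{for }1\le j<k-d/2 .
\]
Nonlinear Landau damping thus holds at any prescribed polynomial rate, provided that the data have enough derivatives in $\xi$. No regularity in $x$ is needed.

\section{The 1D traffic model}\label{s:1d}

We now return to the setting of Ref.~\cite{BCG}, where $d=1$ and all vehicles move in the same direction. Its stable equilibria with $\Omega=(a,b)$ are characterized by \eqref{pen1}. For $a=0$ they are those with $(\rho v)'(\rho_\infty)>0$. We show that the solution is unique in a class defined by its density alone. The proof compares the two flows, in the spirit of Ref.~\cite{Lo}.

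\begin{theorem}[Uniqueness]\label{t:uni}
Let $d=1$, and let $f_0$ be bounded and vanish for $\xi\notin[0,1]$. There is $\delta>0$, depending only on $v$ and $\rho_\infty$, such that \eqref{kin} has at most one weak solution with
\begin{equation}\label{class}
|\rho-\rho_\infty|+t|\pa_x\rho|\le\delta\qquad\text{for }t>0 .
\end{equation}
In particular, for such data and small $\eps$, the solution of Theorem \ref{t:main} is unique in this class.
\end{theorem}

\begin{proof}
Let $f$ satisfy \eqref{class} and put $w=v(\rho)$. The field $w\xi$ is bounded, and it is Lipschitz in $x$ for $t\ge s>0$. So $f(t)$ is the image of $f(s)$ under its flow. As in \eqref{nag}, the flows started at time $s$ converge uniformly as $s\to0$. Hence $f(t)$ is the image of $f_0$ under a flow $X$ started at time zero.

Let $\tilde f$ be a second solution, with flow $\tilde X$ and speed $\tilde w$. Put $\Delta=\tilde X-X$ and $\varphi=\tilde w-w$. Fix $T>0$, let $\chi(x)=\exp(-\sqrt{1+x^2/T^2})$, and define
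\[
W(t)=\iint\chi(X)\,f_0\,\frac{\Delta^2}\xi\,dy\,d\xi .
\]
Since $|\Delta|\le C\xi t$, we have $W(t)\le C_Tt^2$. Using $\xi\le1$ and $|\pa_x\tilde w|\le C\delta/t$, we find for $t\le T$
\begin{equation}\label{W}
W'\le C\Big(\frac\delta t+\frac1T\Big)W+2\iint f_0\,\Delta\,(\chi\varphi)(X)\,dy\,d\xi .
\end{equation}

The net mass carried across the point $x$ by the displacement $\Delta$ is
\[
N(x)=\iint f_0\,\big(1_{\{X\le x\}}-1_{\{\tilde X\le x\}}\big)\,dy\,d\xi ,
\]
and $\pa_xN=\rho-\tilde\rho$. Since $|\pa_x(\chi\varphi)|\le C\delta\chi/t$,
\[
\int\chi\varphi N\,dx=\iint f_0\int_X^{\tilde X}\chi\varphi\,dx\,dy\,d\xi=\iint f_0\,\Delta\,(\chi\varphi)(X)\,dy\,d\xi+O\Big(\frac\delta tW\Big).
\]
On the other hand, $\varphi=-b\,\pa_xN$ with $b=\int_0^1v'(\rho+\theta(\tilde\rho-\rho))\,d\theta$, and $|\pa_xb|\le C\delta/t$. Hence
\[
\int\chi\varphi N\,dx=\frac12\int\pa_x(\chi b)\,N^2\,dx\le C\Big(\frac\delta t+\frac1T\Big)\int\chi N^2\,dx .
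\]

To bound $N$, let $m(x)\ge|N(x)|$ be the mass of the vehicles for which $x$ lies between $X$ and $\tilde X$. Put $\rho_*=\rho_\infty+1$, so that $\rho\le\rho_*$. Those vehicles among them with $|\Delta|\le m/(4\rho_*)$ lie within this distance of $x$, so their mass is at most $m/2$. Therefore
\[
m(x)^2\le8\rho_*\iint f_0\,|\Delta|\,1_{\{x\text{ between }X\text{ and }\tilde X\}}\,dy\,d\xi .
\]
Integration gives $\int\chi N^2\,dx\le CW$. Inserting these bounds into \eqref{W}, we obtain $W'\le C(\delta/t+1/T)W$, so that
\[
W(T)\le C_T\,(T/s)^{C\delta}s^2\qquad\text{for }0<s<T .
\]
If $C\delta<2$, the limit $s\to0$ gives $W(T)=0$. Hence $\tilde f(T)=f(T)$.
\end{proof}

\begin{remark}
Some restriction on the data is necessary for \eqref{decay}. Let $\rho_-<\rho_+$ satisfy $\rho_-v(\rho_-)=\rho_+v(\rho_+)$, and let $\psi$ be any probability density. The function equal to $\rho_-\psi(\xi)$ for $x<0$ and to $\rho_+\psi(\xi)$ for $x>0$ is a stationary shock, however smooth $\psi$ is. We do not know whether weak solutions exist for general large data, where such shocks interact with the continuum of classes. We also leave open uniqueness for velocities of both signs and for $d\ge2$.
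\end{remark}

\end{document}
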